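\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{introdefi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def \rank {\operatorname{rank}}
\def \codim {\operatorname{codim}}

\begin{document}

\title{Non-rigidity of Circulant Matrices for Nonabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} We show that, over a field of characteristic $p$, the circulant matrices of several large classes of nonabelian groups are not rigid in the sense of Valiant. These include the $p$-groups of bounded exponent and bounded derived length, the unitriangular groups in characteristic $p$, and the Sylow $p$-subgroups of symmetric groups. The results of \cite{DE} and \cite{DL} require a large abelian subgroup, whereas our groups can have complex irreducible representations whose dimension is a power of the order of the group. \end{abstract}

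We study the following matrices and decompositions.

\begin{introdefi} Let $G$ be a finite group and $K$ a field. A {\em $G$-circulant matrix} over $K$ is a matrix $M_f=(f(xy^{-1}))_{x,y\in G}$, where $f:G\to K$ is any function. An {\em $(r,s)$-decomposition} of a matrix $M$ over $K$ is an expression $M=L+S$ over $K$ in which $L$ has rank at most $r$ and $S$ has at most $s$ nonzero entries in each row and each column. \end{introdefi}

Valiant \cite{Valiant} proved that an $N\times N$ matrix computed by a linear circuit of size $O(N)$ and depth $O(\log N)$ can be brought to rank $O(N/\log\log N)$ by changing $N^{1+\epsilon}$ entries, for any fixed $\epsilon>0$. A family of matrices for which this is impossible is called {\em rigid}, and an explicit rigid family would give a circuit lower bound. A family with $(O(N/\log\log N),N^\epsilon)$-decompositions for every $\epsilon>0$ is not rigid.

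Circulant matrices were long regarded as natural candidates. After Alman and Williams \cite{AW} showed that the Walsh--Hadamard matrices are not rigid, Dvir and Edelman \cite{DE} used the lemma of Croot, Lev, and Pach \cite{CLP} to rule out $\mathbb F_q^n$-circulant matrices over $\mathbb F_q$. Dvir and Liu \cite{DL} then ruled out the circulant matrices of all abelian groups, over $\mathbb C$ and over a fixed finite field of characteristic prime to the order of the group.

These theorems pass to a group with an abelian subgroup of small index, by cutting the matrix into blocks. Dvir and Liu asked what happens for other nonabelian groups, and proposed groups with large irreducible representations as a source of rigid matrices. The index of an abelian subgroup is at least the dimension of every complex irreducible representation, so cutting into blocks does not reach such groups.

We answer this question for several broad classes of groups in their natural characteristic. In each case no circulant matrix is rigid. To our knowledge, these are the first such results for groups of order $N$ with an irreducible representation of dimension $N^{\Omega(1)}$. We do not settle the question for all groups and fields. In particular, we prove nothing new in characteristic zero, and nothing about the family $SL_2(\mathbb F_p)$ singled out in \cite{DL}.

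Our argument does not diagonalize the nonabelian part of the group. We filter the group algebra by ideals in such a way that almost all of its dimension lies close to the middle of the filtration. An element that lies slightly deeper than the width of this middle band acts with low rank. The quotient by these elements is very small, so it is spanned by few group elements. For elementary abelian groups this is a reformulation of \cite{DE}. Filtrations of nonabelian group algebras were used for problems of cap set type by Petrov \cite{Petrov}, by Sawin \cite{Sawin}, and by Blasiak, Church, Cohn, Grochow, and Umans \cite{BCCGU}.

In all statements, $p$ is a prime, $K$ is an arbitrary field of characteristic $p$, and $G$ is a nontrivial finite group of order $N$. Logarithms are natural unless a base is shown, and for $0<\eta\leq 1/2$ we write
\[ h(\eta)=\eta\log(1/\eta)+4\eta, \]
which tends to $0$ with $\eta$.

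Section 1 contains the basic decomposition, which already gives an explicit bound:

\begin{introtheo}[\ref{nilpotent}] Suppose that $G$ has a normal $p$-subgroup $P$ of nilpotency class at most $c\geq 1$ and exponent at most $m$. For $0<\eta\leq 1/2$, every $G$-circulant matrix over $K$ has an $(r,s)$-decomposition with
\[ r=2N^{1-\eta^2/(2pcm)^2},\qquad s=[G:P]\,N^{h(\eta)}. \] \end{introtheo}

For example, this applies to the powers of any fixed $p$-group, and to the Heisenberg groups over $\mathbb F_q$ as $q$ ranges over the powers of $p$. In the latter case all but a fraction $1/q$ of the complex regular representation consists of irreducible representations of dimension $N^{1/3}$.

In Section 2 we replace the bound on the class by a bound on the derived length, and we allow an abelian quotient of any size:

\begin{introtheo}[\ref{solvable}] Fix $p,m,d$ and $\epsilon>0$. There are $C,\delta>0$ with the following property. Let $G$ have order $N\geq 16$, exponent at most $m$, and derived length at most $d$, and suppose that its commutator subgroup is a $p$-group. Then every $G$-circulant matrix over $K$ has an $(r,N^\epsilon)$-decomposition with
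\[ r=CN^{1-\delta/(\log\log N)^C}. \]
If the Sylow $p$-subgroup of $G$ has class at most $c\geq 1$, we may instead take $r=CN^{1-\delta/c^2}$. \end{introtheo}

The condition on the commutator subgroup says exactly that all irreducible representations of $G$ over $\overline{K}$ are one-dimensional. The theorem covers, for instance, $S_3^n$ in characteristic $3$ and $A_4^n$ in characteristic $2$.

Section 3 treats families in which the exponent and the derived length are both unbounded. Write $U_d(\mathbb F_q)$ for the group of upper unitriangular $d\times d$ matrices.

\begin{introtheo}[\ref{matrix} and \ref{sylow}] For every $p$ and $\epsilon>0$ there is $\delta>0$ such that every $G$-circulant matrix over $K$ has a $(2N^{1-\delta},N^\epsilon)$-decomposition whenever $G$ is one of the following groups, where $d\geq 2$ and $q$ is any power of $p$:
\begin{enumerate}
\item $U_d(\mathbb F_q)$;
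\item $SL_d(\mathbb F_q[z]/(z^k))$, with $k\geq\max(2,2/\epsilon)$;
\item a Sylow $p$-subgroup of a symmetric group.
\end{enumerate} \end{introtheo}

\section{Filtered Group Algebras}

We identify a function $f:G\to K$ with the element $\sum_g f(g)g$ of $K[G]$. Then $M_f$ is the matrix of left multiplication by $f$ in the basis $G$. In particular $M_{ff'}=M_fM_{f'}$, and each row and column of $M_f$ has as many nonzero entries as $f$ does.

We begin with the two counting estimates that are used throughout.

\begin{lemma}\label{counting} Let $q_1,\dots,q_n$ be integers between $2$ and $m$, and let $w_1,\dots,w_n$ be integers between $1$ and $W$. Put
\[ \Omega=\prod_{i=1}^n\{0,\dots,q_i-1\},\qquad w(a)=\sum_{i=1}^n w_ia_i,\qquad \mu=\frac12\sum_{i=1}^n w_i(q_i-1). \]
For $t>0$, let $\alpha(t)$ be the proportion of $a\in\Omega$ with $|w(a)-\mu|\geq t/2$, and let $\beta(t)$ be the number of $a\in\mathbb Z_{\geq0}^n$ with $w(a)<t$.
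\begin{enumerate}
\item If $n\geq1$, then $\alpha(t)\leq 2\exp\left(-t^2/(2m^2W^2n)\right)$.
\item For $0<\lambda<1$ we have $\beta(t)\leq\lambda^{-t}\prod_{i}(1-\lambda^{w_i})^{-1}$.
\item If $N\geq\max(2,|\Omega|)$, $0<\eta\leq1/2$, and $t=\eta\log N$, then
\[ \alpha(t)\leq 2N^{-\eta^2/(2mW)^2}\qquad\text{and}\qquad\beta(t)\leq N^{h(\eta)}. \]
\end{enumerate} \end{lemma}

\begin{proof} For uniformly random $a\in\Omega$, the variable $w(a)$ has mean $\mu$ and is a sum of $n$ independent variables, each lying in an interval of length at most $mW$. So (1) is Hoeffding's inequality \cite{Hoeffding}. For (2), bound $\beta(t)$ by the sum of $\lambda^{w(a)-t}$ over all $a\in\mathbb Z_{\geq0}^n$.

Part (3) is trivial if $n=0$. Otherwise $2^n\leq N$ gives $n\leq2\log N$, and the bound on $\alpha(t)$ follows from (1). Taking $\lambda=\eta$ in (2) and using $-\log(1-\eta)\leq2\eta$, we get
\[ \beta(t)\leq\eta^{-t}(1-\eta)^{-n}\leq N^{\eta\log(1/\eta)}N^{4\eta}. \qedhere \] \end{proof}

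\begin{defi} A {\em $p$-central series} of length $W$ in a finite $p$-group $P$ is a chain of subgroups $P=P_1\supseteq P_2\supseteq\cdots$, with $P_j=1$ for $j>W$, such that $[P_i,P_j]\subseteq P_{i+j}$ and $g^p\in P_{pi}$ for all $i,j$ and all $g\in P_i$. \end{defi}

Fix such a series and write $|P|=p^n$. Each $P_j/P_{j+1}$ is an $\mathbb F_p$-vector space. Lift a basis of each one to $P_j$, give these lifts the {\em weight} $j$, and list all of the lifts in order of nondecreasing weight as $g_1,\dots,g_n$, with weights $w_1,\dots,w_n$. We use the notation of Lemma \ref{counting} with these weights and with all $q_i$ equal to $p$. For $a\in\Omega$ put
\[ g^a=g_1^{a_1}\cdots g_n^{a_n},\qquad y^a=(g_1-1)^{a_1}\cdots(g_n-1)^{a_n}. \]
Every element of $P$ equals $g^a$ for exactly one $a$. Expanding the product shows that $y^a$ is $g^a$ plus a linear combination of the $g^b$ with $b\leq a$ coordinatewise and $b\neq a$. Hence the $y^a$ form a basis of $K[P]$, and for every $t$,
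\begin{equation}\label{spans} \operatorname{span}\{y^a: w(a)<t\}=\operatorname{span}\{g^a:w(a)<t\}. \end{equation}

For real $u$, let $E_u\subseteq K[P]$ be the span of all products
\[ (v_1-1)\cdots(v_l-1)\qquad\text{with } v_i\in P_{j_i}\text{ and } j_1+\dots+j_l\geq u, \]
where we allow $l=0$. Then $E_u=K[P]$ for $u\leq0$, and $E_uE_{u'}\subseteq E_{u+u'}$. The next lemma goes back to Jennings \cite{Jennings} and Lazard \cite{Lazard}. We include its short proof.

\begin{lemma}\label{basis} The elements $y^a$ with $w(a)\geq u$ form a basis of $E_u$. \end{lemma}

\begin{proof} These elements lie in $E_u$ and are independent, so we need only show that they span. We work in the graded algebra $\bigoplus_{j\geq0}E_j/E_{j+1}$. Let $x_i$ be the class of $g_i-1$ in degree $w_i$, and let $X_j$ be the span of the $x_i$ with $w_i=j$.

The identity $vv'-1=(v-1)+(v'-1)+(v-1)(v'-1)$ shows that $v\mapsto v-1$ defines a homomorphism from $P_j$ to the additive group $E_j/E_{j+1}$. It kills $P_{j+1}$, so its image lies in $X_j$. Therefore $E_j/E_{j+1}$ is spanned by the words in the $x_i$ of total weight $j$.

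With $[v,v']=v^{-1}v'^{-1}vv'$, we also have the identities
\[ (v-1)(v'-1)-(v'-1)(v-1)=v'v([v,v']-1),\qquad (v-1)^p=v^p-1. \]
As $v'v-1\in E_1$, these give $x_ix_k-x_kx_i\in X_{w_i+w_k}$ and $x_i^p\in X_{pw_i}$. Thus, modulo shorter words of the same weight, we can sort the letters of a word, and a sorted word containing $p$ equal letters is zero. By induction on the length of the word,
\[ E_j=\operatorname{span}\{y^a:w(a)=j\}+E_{j+1}\qquad\text{for each integer } j\geq0. \]
Finally, the augmentation ideal $I$ of $K[P]$ is nilpotent and $E_j\subseteq I^{\lceil j/W\rceil}$. So $E_j=0$ for large $j$, and the lemma follows by downward induction. \end{proof}

The passage from a conjugation-invariant ideal of $K[P]$ to an ideal of $K[G]$ in the next proof is the one used in \cite[Lemma 2.2]{Sawin}, where it is credited in a special case to Umans.

\begin{lemma}\label{splitting} Let $P$ be a normal $p$-subgroup of $G$, with a $p$-central series whose terms are normal in $G$. Let $T$ be a set of coset representatives for $P$ in $G$, let $t>0$, and put $B=\{g^a: a\in\Omega,\ w(a)<t\}$. Then $|B|\leq\beta(t)$, and every $f\in K[G]$ can be written as
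\[ f=f'+\sum_{b\in B}bf_b, \]
where each $f_b$ is supported on $T$ and $\rank M_{f'}\leq\alpha(t)N$.

In particular, $M_f$ has an $(\alpha(t)N,\ [G:P]\,\beta(t))$-decomposition. \end{lemma}

\begin{proof} Put $F_u=E_uK[G]=\bigoplus_{x\in T}E_ux$. Conjugation by $G$ preserves each $P_j$, and so it preserves each $E_u$. It follows that $F_uF_{u'}\subseteq F_{u+u'}$.

By \eqref{spans} and Lemma \ref{basis}, we have $K[P]=\operatorname{span}(B)\oplus E_t$. Applying this to each summand of $K[G]=\bigoplus_{x\in T}K[P]x$ gives the required expression for $f$, with $f'\in F_t$.

Left multiplication by $f'$ maps $F_{\mu-t/2}$ into $F_{\mu+t/2}$, so
\[ \rank M_{f'}\leq\codim F_{\mu-t/2}+\dim F_{\mu+t/2}. \]
By Lemma \ref{basis}, the right side is $[G:P]$ times the number of $a\in\Omega$ with $w(a)<\mu-t/2$ or $w(a)\geq\mu+t/2$. This is at most $\alpha(t)N$. For the last statement, note that $f-f'$ is supported on $BT$. \end{proof}

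To apply this we need a short $p$-central series. Let $\gamma_i(P)$ denote the terms of the lower central series of a finite $p$-group $P$. By the work of Jennings and Lazard (see \cite[Chapter 11]{DDMS}), the characteristic subgroups
\begin{equation}\label{jennings} P_j=\prod_{ip^k\geq j}\gamma_i(P)^{p^k} \end{equation}
form a $p$-central series. If $P$ has class at most $c$ and exponent at most $m$, then a factor in \eqref{jennings} is trivial unless $i\leq c$ and $p^k<m$. So this series has length at most $cm$.

\begin{theo}\label{nilpotent} Suppose that $G$ has a normal $p$-subgroup $P$ of nilpotency class at most $c\geq1$ and exponent at most $m$. For $0<\eta\leq1/2$, every $G$-circulant matrix over $K$ has an $(r,s)$-decomposition with
\[ r=2N^{1-\eta^2/(2pcm)^2},\qquad s=[G:P]\,N^{h(\eta)}. \] \end{theo}

\begin{proof} The terms of \eqref{jennings} are characteristic in $P$, hence normal in $G$. Apply Lemma \ref{splitting} with $t=\eta\log N$, and estimate $\alpha(t)$ and $\beta(t)$ by Lemma \ref{counting}(3), with $p$ in place of $m$ and with $W=cm$. \end{proof}

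\begin{remark} The class and exponent need not be bounded. Theorem \ref{nilpotent} rules out rigidity as long as $p$ is fixed, $[G:P]=N^{o(1)}$, and $cm\leq(\log N)^{1/2-\kappa}$ for a fixed $\kappa>0$. \end{remark}

\section{Solvable Groups}

Two further ingredients are needed for the main theorem. The first is a decomposition for an abelian complement of $P$, with a saving large enough to survive summation over $B$. The second is a bound showing that the class of $P$ is much smaller than $\log N$.

\begin{lemma}\label{operations}
\begin{enumerate}
\item A product of $k$ square matrices, each with an $(r,s)$-decomposition, has a $(kr,s^k)$-decomposition.
\item Let $K'/K$ be an extension of degree $D$. If a matrix with entries in $K$ has an $(r,s)$-decomposition over $K'$, then it has a $(Dr,s)$-decomposition over $K$.
\end{enumerate} \end{lemma}

\begin{proof} For (1), write $M_i=L_i+S_i$. Then
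\[ M_1\cdots M_k=S_1\cdots S_k+\sum_{i=1}^k S_1\cdots S_{i-1}L_iM_{i+1}\cdots M_k. \]
For (2), choose a $K$-linear map $\phi:K'\to K$ with $\phi(1)=1$, and apply it to every entry of the decomposition. This fixes the matrix and creates no new nonzero entries in the sparse part. Let $\theta_1,\dots,\theta_D$ be a basis of $K'$ over $K$. A rank one matrix $uv^T$, with $u=\sum_j\theta_ju_j$ and each $u_j$ defined over $K$, is sent to $\sum_ju_j\phi(\theta_jv)^T$, which has rank at most $D$. \end{proof}

Non-rigidity for abelian groups of bounded exponent is due to Dvir and Liu \cite{DL}. We prove the uniform version that we need, using the idea of Alman \cite{Alman} and Kivva \cite{Kivva} of splitting every factor of a Kronecker product into simpler matrices.

\begin{lemma}\label{abelian} Let $A$ be an abelian group of order prime to $p$ and exponent at most $m$. Let $N\geq\max(2,|A|)$ and $0<\eta\leq1/2$. Then every $A$-circulant matrix over $K$ has an $(r,s)$-decomposition with
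\[ r=8m|A|\,N^{-\eta^2/(2m)^2},\qquad s=N^{4h(\eta)}. \] \end{lemma}

\begin{proof} We may assume that $A$ is nontrivial. Write it as a product of cyclic groups of orders $q_1,\dots,q_n$ between $2$ and $m$. Use the notation of Lemma \ref{counting} with these $q_i$, all $w_i=1$, and $t=\eta\log N$.

First let $U=U_1\otimes\dots\otimes U_n$, where $U_i$ is an upper triangular matrix of size $q_i$ over any field. The entry $U_{ab}$, for $a,b\in\Omega$, vanishes unless $a\leq b$ coordinatewise. Let $S$ consist of the entries with $w(b)-w(a)<t$. It has at most $\beta(t)$ nonzero entries in each row and column. Every nonzero entry of $U-S$ lies in a row with $w(a)\leq\mu-t/2$ or in a column with $w(b)\geq\mu+t/2$, so $U-S$ has rank at most $\alpha(t)|A|$. Thus $U$ has an $(\alpha(t)|A|,\beta(t))$-decomposition. By transposition, so does a Kronecker product of lower triangular matrices of these sizes.

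Now adjoin to $K$ a primitive root of unity whose order is the exponent of $A$. This gives an extension $K'$ of degree at most $m$. Over $K'$, every $A$-circulant matrix has the form $F^{-1}\Delta F$, where $\Delta$ is diagonal and $F=F_1\otimes\dots\otimes F_n$ is the Kronecker product of the Fourier matrices of the cyclic factors. By Gaussian elimination, each $F_i$ is the product of a permutation matrix, an invertible lower triangular matrix $L_i$, and an invertible upper triangular matrix $U_i$, in that order. With $L=\bigotimes_iL_i$ and $U=\bigotimes_iU_i$, our matrix is therefore
\[ U^{-1}L^{-1}\Delta'LU \]
for a diagonal matrix $\Delta'$. The first paragraph applies to $U^{-1}$, $L^{-1}$, $L$, and $U$, and multiplying by $\Delta'$ preserves a decomposition. Lemma \ref{operations} gives a $(4m\alpha(t)|A|,\beta(t)^4)$-decomposition over $K$, and Lemma \ref{counting}(3) finishes the proof. \end{proof}

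We turn to the class of $P$. The point is that an elementary abelian group cannot act with a long Loewy series on a small module.

\begin{lemma}\label{loewy} Let $E$ be an elementary abelian $p$-group, let $I$ be the augmentation ideal of $\mathbb F_p[E]$, and let $V$ be a finite-dimensional $\mathbb F_p[E]$-module. If $I^kV\neq0$, then $k\leq(p-1)\log_2\dim V$. \end{lemma}

\begin{proof} We may assume that $I^{k+1}V=0$. Write
\[ \mathbb F_p[E]=\mathbb F_p[x_1,\dots,x_l]/(x_1^p,\dots,x_l^p),\qquad I=(x_1,\dots,x_l). \]
Choose $v\in V$ and a linear functional $\phi$ on $V$ with $\phi(I^kv)\neq0$. Among the monomials $x^a$ of degree $k$ with $\phi(x^av)\neq0$, take the lexicographically largest.

We claim that the vectors $x^bv$ with $0\leq b\leq a$ coordinatewise are linearly independent. Suppose that $\sum_bc_bx^bv=0$ is a nontrivial relation. Among the $b$ with $c_b\neq0$ and smallest degree, let $b_0$ be lexicographically smallest. Multiply the relation by $x^{a-b_0}$ and apply $\phi$. A term of larger degree than $b_0$ vanishes because $I^{k+1}V=0$. A term of the same degree with $b\neq b_0$ vanishes because $a-b_0+b$ is lexicographically larger than $a$. We are left with $c_{b_0}\phi(x^av)=0$, a contradiction.

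Every $a_i$ is at most $p-1$, so at least $k/(p-1)$ of the $a_i$ are nonzero. Hence $\dim V\geq\prod_i(a_i+1)\geq2^{k/(p-1)}$. \end{proof}

\begin{lemma}\label{class} Let $P$ be a nontrivial group of order $p^n$, exponent at most $m$, and derived length at most $d$. Put $\sigma=d\log_2m$ and $\ell=1+(p-1)\log_2n$. Then $P$ has class at most $\sigma\ell^\sigma$. \end{lemma}

\begin{proof} Refine each abelian factor of the derived series by its subgroups of $p^j$-th powers. This gives normal subgroups
\[ 1=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_k=P,\qquad k\leq\sigma, \]
with elementary abelian quotients.

Let $V$ be an $\mathbb F_p[P]$-module of dimension at most $n$. We show by induction on $i$ that $V$ has a filtration by $P$-submodules, with at most $\ell^i$ factors, such that $Q_i$ acts trivially on every factor. This is clear for $i=0$. Let $Y$ be a factor on which $Q_{i-1}$ acts trivially, and let $I$ be the augmentation ideal of $\mathbb F_p[Q_i]$. The subspaces $I^jY$ are $P$-submodules because $Q_i$ is normal, and $Q_i$ acts trivially on their successive quotients. By Lemma \ref{loewy}, applied to $Q_i/Q_{i-1}$, at most $\ell$ of these quotients are nonzero. This completes the induction.

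Take $i=k$ and apply this to each $V=Q_j/Q_{j-1}$, with $P$ acting by conjugation. Together the resulting filtrations form a central series of $P$ of length at most $k\ell^k$. \end{proof}

\begin{theo}\label{solvable} Fix $p,m,d$ and $\epsilon>0$. There are $C,\delta>0$ with the following property. Let $G$ have order $N\geq16$, exponent at most $m$, and derived length at most $d$, and suppose that its commutator subgroup is a $p$-group. Then every $G$-circulant matrix over $K$ has an $(r,N^\epsilon)$-decomposition with
\[ r=CN^{1-\delta/(\log\log N)^C}. \]
If the Sylow $p$-subgroup of $G$ has class at most $c\geq1$, we may instead take $r=CN^{1-\delta/c^2}$. \end{theo}

\begin{proof} Let $P$ be the inverse image of the Sylow $p$-subgroup of $G/[G,G]$. It is a normal Sylow $p$-subgroup of $G$. By the Schur--Zassenhaus theorem it has a complement $A$, which is abelian of order prime to $p$. Let $c\geq1$ be an upper bound for the class of $P$.

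Choose $\eta_1\in(0,1/2]$ with $4h(\eta_1)\leq\epsilon/2$, and put $\delta_1=\eta_1^2/(2m)^2$. Then choose $\eta\in(0,1/2]$ with
\[ h(\eta)\leq\min(\epsilon/2,\ \delta_1/2). \]
These choices depend only on $m$ and $\epsilon$.

Let $f\in K[G]$. Apply Lemma \ref{splitting} with the series \eqref{jennings}, with $T=A$, and with $t=\eta\log N$. We obtain
\[ M_f=M_{f'}+\sum_{b\in B}M_bM_{f_b},\qquad f_b\in K[A], \]
where, by Lemma \ref{counting}(3),
\[ |B|\leq N^{h(\eta)},\qquad\rank M_{f'}\leq2N^{1-\eta^2/(2pcm)^2}. \]

Left multiplication by $f_b$ preserves each summand of $K[G]=\bigoplus_{y\in P}K[A]y$. So $M_{f_b}$ is block diagonal, with $|P|$ blocks that are $A$-circulant matrices. Lemma \ref{abelian}, with $\eta_1$ in place of $\eta$, gives it an $(8mN^{1-\delta_1},N^{\epsilon/2})$-decomposition. The same holds for $M_bM_{f_b}$, because $M_b$ is a permutation matrix.

Add these decompositions over $b\in B$, and include $M_{f'}$ in the part of low rank. The sparse part has at most $|B|N^{\epsilon/2}\leq N^\epsilon$ nonzero entries in each row and column, and the other part has rank at most
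\[ 8mN^{1-\delta_1/2}+2N^{1-\eta^2/(2pcm)^2}. \]
This proves the second bound.

For the first bound, write $|P|=p^n$, so that $n\leq\log_2N$. By Lemma \ref{class} we may take $c\leq C_1(\log\log N)^{d\log_2m}$, where $C_1$ depends only on $p,m,d$. Substitute this into the second bound and adjust $C$ and $\delta$. \end{proof}

\begin{remark} If $H$ is a fixed finite group whose commutator subgroup is a $p$-group, then the exponent, the derived length, and the class of the Sylow $p$-subgroup of $H^n$ do not depend on $n$. So $H^n$-circulant matrices have $(O(N^{1-\delta}),N^\epsilon)$-decompositions. These matrices depend on $N$ parameters and are not in general Kronecker products of small matrices, so \cite{Alman} and \cite{Kivva} do not apply to them directly. \end{remark}

\section{Matrix Groups and Wreath Products}

Theorem \ref{nilpotent} is wasteful when the $p$-central series is long, because its count of the set $B$ treats every weight as if it were $1$. If the weights are spread evenly, we can let $t$ grow in proportion to the length of the series, and the length disappears from the result.

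\begin{lemma}\label{even} Let $P$ be a nontrivial normal subgroup of $G$ of order $p^n$. Suppose that $P$ has a $p$-central series of length $W$ whose terms are normal in $G$ and which satisfies $\dim P_j/P_{j+1}\leq2n/W$ for all $j$. Then for every $\eta>0$, every $G$-circulant matrix over $K$ has an $(r,s)$-decomposition with
\[ r=2N\exp\left(-\frac{\eta^2n}{2p^2}\right),\qquad s=[G:P]\exp\left(4n\sqrt\eta\right). \] \end{lemma}

\begin{proof} Apply Lemma \ref{splitting} with $t=\eta nW$. The bound on $r$ follows from Lemma \ref{counting}(1). For $u>0$, monotonicity gives
\[ \sum_{j\geq1}-\log(1-e^{-uj})\leq\int_0^\infty-\log(1-e^{-ux})\,dx=\frac{\pi^2}{6u}. \]
Each weight occurs at most $2n/W$ times. So Lemma \ref{counting}(2), with $\lambda=e^{-u}$, gives
\[ \log\beta(t)\leq u\eta nW+\frac{2n}{W}\cdot\frac{\pi^2}{6u}. \]
For $u=2/(W\sqrt\eta)$ the right side equals $(2+\pi^2/6)n\sqrt\eta$, which is less than $4n\sqrt\eta$. \end{proof}

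\begin{theo}\label{matrix} For every $p$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $q$ be a power of $p$, let $d\geq2$, and let $G$ be either $U_d(\mathbb F_q)$ or $SL_d(\mathbb F_q[z]/(z^k))$ with $k\geq\max(2,2/\epsilon)$. Then every $G$-circulant matrix over $K$ has a $(2N^{1-\delta},N^\epsilon)$-decomposition. \end{theo}

\begin{proof} Write $q=p^\nu$. In both cases $G$ lies in the unit group of an $\mathbb F_p$-algebra with a nilpotent two-sided ideal $J$. In the first case we take the upper triangular matrices, with $J$ the strictly upper triangular ones. In the second we take all $d\times d$ matrices over $\mathbb F_q[z]/(z^k)$, with $J$ the multiples of $z$. Put
\[ P_j=G\cap(1+J^j),\qquad P=P_1. \]
These subgroups are normal in $G$. They form a $p$-central series in $P$, because
\[ [v,v']-1=v^{-1}v'^{-1}(vv'-v'v)\qquad\text{and}\qquad v^p-1=(v-1)^p. \]

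For $U_d(\mathbb F_q)$ we have $P=G$, $W=d-1$, and $n=\nu d(d-1)/2$. For $1\leq j\leq W$,
\[ \dim P_j/P_{j+1}=\nu(d-j)\leq2n/d\leq2n/W. \]

For $SL_d(\mathbb F_q[z]/(z^k))$ we have $W=k-1$. For $1\leq j\leq W$, the quotient $P_j/P_{j+1}$ is the additive group of $d\times d$ matrices of trace zero over $\mathbb F_q$, so it has dimension $\nu(d^2-1)=n/W$. Also
\[ [G:P]=|SL_d(\mathbb F_q)|\leq q^{d^2-1}=|P|^{1/(k-1)}, \]
and therefore $[G:P]\leq N^{1/k}$.

In both cases Lemma \ref{even} applies, and we have $[G:P]\leq N^{\epsilon/2}$ and $|P|\geq N^{1/2}$. In particular
\[ \frac{\log N}{2\log p}\leq n\leq\frac{\log N}{\log2}. \]
Take $\eta=(\epsilon/12)^2$. Then $\exp(4n\sqrt\eta)\leq N^{6\sqrt\eta}=N^{\epsilon/2}$, and the theorem holds with $\delta=\eta^2/(4p^2\log p)$. \end{proof}

For iterated wreath products we do not need to know the weights, because the class and exponent become bounded after passing to a normal subgroup of small index.

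\begin{theo}\label{sylow} For every $p$ and $\epsilon>0$ there is $\delta>0$ such that, if $G$ is a Sylow $p$-subgroup of a symmetric group, then every $G$-circulant matrix over $K$ has a $(2N^{1-\delta},N^\epsilon)$-decomposition. \end{theo}

\begin{proof} Let $G_i$ be the $i$-fold iterated wreath product of the cyclic group of order $p$, so that $|G_i|=p^{(p^i-1)/(p-1)}$. The group $G$ is a direct product of groups of this form. Fix $j\geq1$ with $p^{-j}\leq\epsilon/2$, and let $c$ and $m$ be the class and the exponent of $G_j$.

If $i>j$, then $G_i=G_j\wr G_{i-j}$, where $G_{i-j}$ acts on $p^{i-j}$ points. Its base group is a normal subgroup isomorphic to a direct power of $G_j$, and has index $|G_{i-j}|\leq|G_i|^{p^{-j}}$. If $i\leq j$, then $G_i$ embeds in $G_j$.

Let $P$ be the product of the base groups of the factors with $i>j$ and of the whole factors with $i\leq j$. Then $P$ is normal in $G$, has class at most $c$ and exponent at most $m$, and has index at most $N^{\epsilon/2}$. Apply Theorem \ref{nilpotent} with any $\eta\in(0,1/2]$ for which $h(\eta)\leq\epsilon/2$. \end{proof}

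\begin{remark} We do not know whether every $p$-group has non-rigid circulant matrices in characteristic $p$. For the Heisenberg groups over $\mathbb Z/p^k\mathbb Z$, with $p$ fixed and $k\to\infty$, the weights of the series \eqref{jennings} grow geometrically, and Lemma \ref{splitting} is not strong enough. \end{remark}

\begin{thebibliography}{99}

\bibitem{Alman} J. Alman, {\em Kronecker products, low-depth circuits, and matrix rigidity}, Proceedings of the 53rd ACM Symposium on Theory of Computing, 2021.

\bibitem{AW} J. Alman and R. Williams, {\em Probabilistic rank and matrix rigidity}, Proceedings of the 49th ACM Symposium on Theory of Computing, 2017.

\bibitem{BCCGU} J. Blasiak, T. Church, H. Cohn, J. A. Grochow, and C. Umans, {\em Which groups are amenable to proving exponent two for matrix multiplication?}, arXiv:1712.02302.

\bibitem{CLP} E. Croot, V. F. Lev, and P. P. Pach, {\em Progression-free sets in $\mathbb Z_4^n$ are exponentially small}, Ann. of Math. {\bf 185} (2017), 331--337.

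\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, {\em Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem{DE} Z. Dvir and B. L. Edelman, {\em Matrix rigidity and the Croot--Lev--Pach lemma}, Theory of Computing {\bf 15} (2019).

\bibitem{DL} Z. Dvir and A. Liu, {\em Fourier and circulant matrices are not rigid}, Theory of Computing {\bf 16} (2020).

\bibitem{Hoeffding} W. Hoeffding, {\em Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem{Jennings} S. A. Jennings, {\em The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. {\bf 50} (1941), 175--185.

\bibitem{Kivva} B. Kivva, {\em Improved upper bounds for the rigidity of Kronecker products}, Proceedings of the 46th International Symposium on Mathematical Foundations of Computer Science, 2021.

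\bibitem{Lazard} M. Lazard, {\em Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. {\bf 71} (1954), 101--190.

\bibitem{Petrov} F. Petrov, {\em Combinatorial results implied by many zero divisors in a group ring}, arXiv:1606.03256.

\bibitem{Sawin} W. Sawin, {\em Bounds for matchings in nonabelian groups}, Electron. J. Combin. {\bf 25} (2018).

\bibitem{Valiant} L. G. Valiant, {\em Graph-theoretic arguments in low-level complexity}, Mathematical Foundations of Computer Science 1977, Lecture Notes in Computer Science 53, Springer, 162--176.

\end{thebibliography}

\end{document}
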